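\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{A short proof of the invertibility of symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
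Let $A_n$ be an $n\times n$ symmetric matrix whose upper triangular entries are
independent copies of a centered sub-Gaussian variable of variance $1$. We give a
short, self-contained proof that
\[\PP[s_n(A_n)\le\epsilon/\sqrt n]\le C\epsilon^{2/5}+2\exp(-cn^{1/2})
\quad\text{for all }\epsilon\ge0,\]
which contains a theorem of Jain, Sah, and Sawhney. The key step is to expose the
rows in a random order. Maclaurin's inequality then does the work previously done by
the regularized least common denominator and its median variant. Replacing one step
of the proof improves the error term to $2\exp(-cn)$. This gives their sharper bound
for Rademacher entries, as well as the exponential singularity bound of Campos,
Jenssen, Michelen, and Sahasrabudhe.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a real sub-Gaussian random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$, and
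write $s_n(M)=\min_{\norm v_2=1}\norm{Mv}_2$ for the smallest singular value of an
$n\times n$ matrix $M$. When all entries of $M_n$ are independent copies of $\xi$, the
lower tail of $s_n(M_n)$ is known up to constants: Rudelson and Vershynin \cite{RV08}
proved that
\[\PP[s_n(M_n)\le\epsilon/\sqrt n]\le C\epsilon+2e^{-cn}
\quad\text{for all }\epsilon\ge0.\]
For Rademacher entries, the first exponential bound on the singularity probability is
due to Kahn, Koml\'os, and Szemer\'edi \cite{KKS95}, and the sharp rate to Tikhomirov
\cite{Tik20}.

Our subject is the symmetric matrix $A_n=(a_{ij})$ in which the entries $a_{ij}$,
$i\le j$, are independent copies of $\xi$. In the Rademacher case, Costello, Tao, and
Vu \cite{CTV06} showed that $A_n$ is invertible with probability tending to $1$, and
the rate was improved in \cite{Ngu12,Ver14,FJ19,CMMM21,CJMS22}. For general $\xi$,
Vershynin \cite{Ver14} bounded the lower tail of $s_n(A_n)$ at the scale $n^{-1/2}$,
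with an additive error $2\exp(-n^c)$, by introducing the regularized least common
denominator. Jain, Sah, and Sawhney \cite[Theorem~1.1]{JSS22} used a median version of
this notion to obtain
\begin{equation}\label{eq:JSS}
\PP[s_n(A_n)\le\epsilon/\sqrt n]\le C\epsilon^{1/8}+2e^{-cn^{1/2}}
\quad\text{for all }\epsilon\ge0.
\end{equation}
For Rademacher entries, they replaced $n^{1/2}$ by $n^{1/2}(\log n)^{1/4}$
\cite[Theorem~1.2]{JSS22}, using the main technical result of \cite{Tik20}.

Campos, Jenssen, Michelen, and Sahasrabudhe later proved, by considerably longer
arguments, that the singularity probability is exponentially small \cite{CJMS25} and
that the optimal bound $C\epsilon+e^{-cn}$ holds in \eqref{eq:JSS} \cite{CJMS24}. More
recently, Liang, Yu, and Yu \cite{LYY26} gave a different proof of the exponential
singularity bound that needs no moment assumptions, and the preprint \cite{OAI26}
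gives the sharp rate in the Rademacher case. These last two results concern exact
singularity and rank, rather than the size of $s_n(A_n)$.

Our first aim is a short proof of \eqref{eq:JSS}. It happens to give a better power of
$\epsilon$.

\begin{theorem}\label{thm:main}
There are $C,c>0$, depending only on the sub-Gaussian norm of $\xi$, such that for all
$n\ge1$ and $\epsilon\ge0$,
\[\PP[s_n(A_n)\le\epsilon/\sqrt n]\le C\epsilon^{2/5}+2e^{-cn^{1/2}}.\]
\end{theorem}

With one step of the proof done more carefully, the error term becomes exponential.

\begin{theorem}\label{thm:exp}
There are $C,c>0$, depending only on the sub-Gaussian norm of $\xi$, such that for all
$n\ge1$ and $\epsilon\ge0$,
\[\PP[s_n(A_n)\le\epsilon/\sqrt n]\le C\epsilon^{2/5}+2e^{-cn}.\]
\end{theorem}

\begin{remark}
(1) Only $\epsilon\le1$ is of interest, and there $\epsilon^{2/5}\le\epsilon^{1/8}$. So
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{JSS22}, and Theorem~\ref{thm:exp}
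contains \cite[Theorem~1.2]{JSS22} and the main theorem of \cite{CJMS25}.

(2) In view of \cite{CJMS24}, what is new here is the proofs and not the bounds. We do
not recover the linear dependence on $\epsilon$ obtained there.

(3) Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim}, \ref{sec:order},
and~\ref{sec:proof}. The only fact about random matrices that we quote is the usual
bound on $\norm{A_n}$. Section~\ref{sec:average} is needed only for
Theorem~\ref{thm:exp}.
\end{remark}

We keep the plan of \cite{Ver14,JSS22}: first show that $A_n^{-1}u$ is arithmetically
unstructured for each fixed $u$, and then decouple a quadratic form as in
\cite{CTV06}. The difficulty is in the first part. When the rows are exposed from the
bottom up, row $j$ has only $j$ fresh entries, so a small-ball estimate for $A_nw$
needs information about the initial segments of $w$. In \cite{Ver14,JSS22} this
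information is built into the definition of structure, which complicates both the nets
and the anticoncentration estimates. Our observation is that it comes for free. We may
expose the rows in any order, and in a random order the first $j$ coordinates inherit a
$j/n$ share of the Fourier decay of the whole vector (Proposition~\ref{prop:order}). A
single function $\Psi(w)$ therefore suffices to measure structure. Its sublevel sets
have obvious nets, and the same two estimates also dispose of compressible vectors. We
need no spread sets, no least common denominator, and no inequality for combining the
concentration functions of different blocks.

Several ingredients are borrowed. The function $\Psi$ is in the tradition of Hal\'asz
\cite{Hal77}, and is closely related to the $\xi$-norm of Tao and Vu \cite{TV08} and the
randomized least common denominator of \cite{LTV21}. The union bound over scales and the
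reduction to one column of the inverse come from \cite{RV08}. Random samples of
coordinates were used to capture Fourier information in \cite{CMMM21,CJMS22}, and
decoupling at the level of characteristic functions appears in \cite{CJMS24}.
Section~\ref{sec:average} follows the strategy of \cite{CJMS25} with three
simplifications, which we describe there.

\subsection{Notation}
We write $A=A_n$. The letters $C,c$ denote positive constants that may change from line
to line and depend only on an upper bound for the sub-Gaussian norm of $\xi$. We assume
that $n$ is large, since decreasing $c$ makes both theorems trivial for bounded $n$. For
$S\subseteq[n]=\{1,\dots,n\}$, $w_S$ is the restriction of a vector $w$ to $S$. The
operator and Hilbert--Schmidt norms are $\norm\cdot$ and $\norm\cdot_{\HS}$. Throughout,
$\gamma$ is a standard Gaussian variable and $g$ is a standard Gaussian vector of the
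appropriate dimension, independent of each other and of everything else.

\section{Preliminaries}\label{sec:prelim}

We start with two textbook facts.

\begin{lemma}[{\cite[Corollary~4.4.8]{Ver18}}]\label{lem:norm}
There is a constant $K\ge1$ such that the event $\cE_K=\{\norm A\le K\sqrt n\}$ has
probability at least $1-e^{-n}$.
\end{lemma}

\begin{lemma}[Maclaurin's inequality, {\cite[Theorem~52]{HLP52}}]\label{lem:maclaurin}
If $b_1,\dots,b_n\ge0$ and $S$ is a uniformly random $j$-element subset of $[n]$, then
$\E\prod_{i\in S}b_i\le\big(\frac1n\sum_{i=1}^nb_i\big)^j$.
\end{lemma}

All our small-ball estimates use a Gaussian weight. The identity
$e^{-\norm x_2^2/2}=\E e^{\ii\ip{g,x}}$ shows that for a random vector $Z$ and a fixed
vector $z$,
\begin{equation}\label{eq:fourier}
\E e^{-\norm{Z-z}_2^2/2}\le\E_g\big|\E_Ze^{\ii\ip{g,Z}}\big|.
\end{equation}
Also, for any fixed matrix $M$, the singular value decomposition gives
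\begin{equation}\label{eq:det}
\E e^{-\norm{Mg}_2^2/2}=\det(I+MM^{T})^{-1/2}\le(1+\norm M_{\HS}^2)^{-1/2}.
\end{equation}

\begin{definition}
Let $\phi(t)=\E e^{\ii t\xi}$, and let $\bar\xi$ be the difference of two independent
copies of $\xi$. For $t\in\R$, a real vector $w$ of any length, and $\lambda>0$, put
\[\psi(t)=1-|\phi(t)|^2=\E[1-\cos(t\bar\xi)],\qquad
\Psi(w)=\sum_i\psi(w_i),\qquad
q_\lambda(w)=\E e^{-\lambda\Psi(\gamma w)/2}.\]
\end{definition}

For Rademacher $\xi$, $\Psi(w)$ is comparable to the squared distance from $w$ to
$\pi\Z^n$, so small values of $\Psi$ indicate arithmetic structure. We will often use
\begin{equation}\label{eq:phi}
|\phi|\le(1+|\phi|^2)/2=1-\psi/2\le e^{-\psi/2}.
\end{equation}

\begin{lemma}\label{lem:psi}
There is a constant $\tau\in(0,1]$ for which the following hold.
\begin{enumerate}
\item[(a)] $0\le\psi(t)\le\min(1,t^2)$ for all $t$, and $\psi(t)\ge t^2/2$ for
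$|t|\le\tau$.
\item[(b)] $\Psi$ is even and continuous, and
$\Psi(w+w')^{1/2}\le\Psi(w)^{1/2}+\Psi(w')^{1/2}$.
\item[(c)] If $\Psi(tw)\ge b$ for all $t\in[1,2]$, then $\Psi(tw)\ge bt^2/4$ for all
$|t|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $x^2/2-x^4/24\le1-\cos x\le x^2/2$, since $\E\bar\xi^2=2$ and
$\E\bar\xi^4\le C$. Part (b) is the triangle inequality in $L^2$, since
$2\Psi(w-w')=\sum_j\E|e^{\ii w_j\bar\xi}-e^{\ii w'_j\bar\xi}|^2$. For (c), let $0<t\le1$
and $k=\lceil1/t\rceil$. Then $kt\in[1,2]$, so (b) gives
$b\le k^2\Psi(tw)\le4t^{-2}\Psi(tw)$.
\end{proof}

\section{Random orderings}\label{sec:order}

In this section we show that approximate solutions of $Aw\in\R u$ are unstructured. The
proof is a union bound, and we first prepare its two factors.

\subsection{Nets for sublevel sets of \texorpdfstring{$\Psi$}{Psi}}
Vectors with small $\Psi$ come in tight clusters. As a result, the size of the following
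net does not depend on its mesh.

\begin{lemma}\label{lem:net}
Let $\mu,\rho>0$ and
$W\subseteq\{w\in\R^m:\norm w_2\le\mu\sqrt m,\ \Psi(w)\le\rho^2\}$. Then $W$ contains a
$3\rho$-net of itself of size at most $\min\{C(1+\mu),e^{C\sqrt\mu}\}^m$.
\end{lemma}
\begin{proof}
Choose one point of $W$ from each cube $\tau(z+[-\frac12,\frac12)^m)$, $z\in\Z^m$, that
meets $W$. If $w,w'\in W$ lie in the same cube, then Lemma~\ref{lem:psi}(a),(b) give
$\norm{w-w'}_2^2\le2\Psi(w-w')\le8\rho^2$. So the chosen points form a $3\rho$-net.

If $w\in W$ lies in the cube indexed by $z$, then $\tau|z_i|\le2|w_i|$ for all $i$, and
hence $\norm z_1\le2\mu m/\tau$. For any $\lambda>0$, the number of such $z$ is at most
\[e^{2\lambda\mu m/\tau}\sum_{z\in\Z^m}e^{-\lambda\norm z_1}
\le\big(e^{2\lambda\mu/\tau}(1+2/\lambda)\big)^m.\]
The choices $\lambda=1/\mu$ and $\lambda=1/\sqrt\mu$ give the two bounds.
\end{proof}

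\subsection{Anticoncentration via a random ordering}
The next inequality is the heart of the proof. It makes no assumption on $w$.

\begin{proposition}\label{prop:order}
For all $w,z\in\R^n$,
\begin{equation}\label{eq:order}
\E e^{-\norm{Aw-z}_2^2/2}\le\prod_{j=1}^nq_{j/n}(w).
\end{equation}
In particular, there is a constant $c_1\in(0,1)$ such that for all $w\ne0$ and all $z$,
\begin{equation}\label{eq:crude}
\PP[\norm{Aw-z}_2\le c_1\sqrt n\norm w_2]\le e^{-c_1n}.
\end{equation}
\end{proposition}
\begin{proof}
For $S\subseteq[n]$, let $p(S)=\E\prod_{i\in S}|\phi(\gamma w_i)|>0$. Conditioning on
rows $j+1,\dots,n$ of $A$ fixes the entries $a_{ji}$ with $i>j$, and leaves
$a_{j1},\dots,a_{jj}$ independent with their original law. By \eqref{eq:fourier}, the
conditional expectation of $e^{-(Aw-z)_j^2/2}$ is at most $p([j])$. Applying this for
$j=1,\dots,n$ in turn bounds the left side of \eqref{eq:order} by $\prod_jp([j])$.

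The same argument works for every ordering of $[n]$, with $[j]$ replaced by the set
$S_j$ of the first $j$ indices. Choose the ordering uniformly at random. By Jensen's
inequality,
\[\log\E e^{-\norm{Aw-z}_2^2/2}\le\sum_{j=1}^n\E\log p(S_j)\le\sum_{j=1}^n\log\E p(S_j).\]
Each $S_j$ is a uniformly random $j$-element set, so Lemma~\ref{lem:maclaurin} and
\eqref{eq:phi} give
\[\E p(S_j)\le\E\Big(1-\frac{\Psi(\gamma w)}{2n}\Big)^j\le q_{j/n}(w).\]
This proves \eqref{eq:order}.

For \eqref{eq:crude}, rescale so that $\norm w_2=1$. If $\tau/2\le|\gamma|\le\tau$, then
$\Psi(\gamma w)\ge\tau^2/8$. Hence $q_\lambda(w)\le1-c$ for $\lambda\ge1/2$, and the
product in \eqref{eq:order} is at most $e^{-2c_1n}$ for some constant $c_1\in(0,1)$. Now
apply Markov's inequality.
\end{proof}

\subsection{Structure theorem}
For $u\in\R^n$, let $\cV_u=\{w\in\R^n:\operatorname{dist}(Aw,\R u)\le1\}$. This set is
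closed under multiplication by scalars in $[-1,1]$.

\begin{definition}
Let $\cE_{\alpha,D}(u)$ be the event that $\Psi(w)>\alpha n$ for every $w\in\cV_u$ with
$\sqrt n\le\norm w_2\le D$.
\end{definition}

\begin{theorem}\label{thm:structure}
There are constants $\alpha,c\in(0,1)$ such that, with $D=e^{c\sqrt n}$, we have
$\PP[\cE_{\alpha,D}(u)]\ge1-e^{-cn}$ for every $u\in\R^n$.
\end{theorem}
\begin{proof}
We will choose $\alpha$ near the end, and no constant $C$ in this proof depends on it.

For $r\ge1$, let $U_r$ be the set of points of $\R u$ whose norm is an integer at most
$2Kr\sqrt n$, so that $|U_r|\le Cr\sqrt n$. Suppose that $\cE_K$ holds, that $w\in\cV_u$
has $\norm w_2\le2r$, and that $\norm{w-w'}_2\le3\rho$ with $\rho\ge2$. Rounding the
projection of $Aw$ onto $\R u$ shows that
\begin{equation}\label{eq:round}
\norm{Aw'-z}_2\le3K\rho\sqrt n+2\le4K\rho\sqrt n\quad\text{for some }z\in U_r.
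\end{equation}

\textbf{Step 1: The smallest scale.} Let $\delta\in(0,1/2)$ be a small constant, let
$\alpha_0=(c_1\delta/4K)^2$, and put
\[W_0=\{w\in\R^n:\delta\sqrt n\le\norm w_2\le2\delta\sqrt n,\ \Psi(w)\le\alpha_0n\}.\]
By Lemma~\ref{lem:net}, we can fix $\delta$ so that $W_0$ contains a
$3\sqrt{\alpha_0n}$-net of size at most $e^{c_1n/2}$. If $\cE_K$ holds and $\cV_u$ meets
$W_0$, then \eqref{eq:round} gives a net point $w'$ and $z\in U_{\delta\sqrt n}$ with
$\norm{Aw'-z}_2\le c_1\delta n\le c_1\sqrt n\norm{w'}_2$. So \eqref{eq:crude} yields
\begin{equation}\label{eq:base}
\PP[\cE_K\text{ and }\cV_u\cap W_0\ne\emptyset]\le Cne^{-c_1n/2}.
\end{equation}

\textbf{Step 2: Passing to the first structured multiple.} Let $c_0=\alpha_0/(4\delta^2)$
and $0<\alpha\le\alpha_0$. For $r\ge\delta\sqrt n$, let $W_r$ be the set of $w\in\R^n$
such that
\[r\le\norm w_2\le2r,\qquad\Psi(w)\le\alpha n,\qquad
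\Psi(tw)\ge\min(c_0t^2r^2,\alpha n)\text{ for all }|t|\le1.\]
We claim that if $\cE_{\alpha,D}(u)$ fails and $\cV_u$ misses $W_0$, then $\cV_u$ meets
$W_r$ for some $r=2^k\delta\sqrt n\le D$ with $k\ge0$ an integer.

Indeed, take a unit vector $v$ and $\theta_1\in[\sqrt n,D]$ with $\theta_1v\in\cV_u$ and
$\Psi(\theta_1v)\le\alpha n$. Since $\cV_u$ misses $W_0$, we have
$\Psi(\theta v)>\alpha_0n$ for $\delta\sqrt n\le\theta\le2\delta\sqrt n$.
Lemma~\ref{lem:psi}(c) then gives $\Psi(\theta v)\ge c_0\theta^2$ for
$|\theta|\le\delta\sqrt n$. Let $\theta_0\le\theta_1$ be the least
$\theta\ge\delta\sqrt n$ with $\Psi(\theta v)\le\alpha n$. By minimality and continuity,
$\Psi(\theta v)\ge\min(c_0\theta^2,\alpha n)$ for all $|\theta|\le\theta_0$. Thus
$\theta_0v\in\cV_u\cap W_r$ when $r\le\theta_0\le2r$, proving the claim.

For $D\le e^n$ there are $O(n)$ relevant values of $r$. By \eqref{eq:base} and
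Lemma~\ref{lem:norm}, it therefore suffices to show that
\begin{equation}\label{eq:scale}
\PP[\cE_K\text{ and }\cV_u\cap W_r\ne\emptyset]\le e^{-n}
\quad\text{for }\delta\sqrt n\le r\le D.
\end{equation}

\textbf{Step 3: Union bound at one scale.} Put $\rho=\sqrt{\alpha n}$ and $R=r/\rho$, and
note that $1\le R\le r$. For $w\in W_r$ and $0<\lambda\le1$, the last condition defining
$W_r$ and \eqref{eq:det} give
\begin{equation}\label{eq:q}
q_\lambda(w/\rho)\le\E e^{-\lambda c_0R^2\gamma^2/2}+e^{-\lambda\alpha n/2}
+\PP[|\gamma|>\rho]\le\frac{C}{R\sqrt\lambda}+2e^{-\lambda\alpha n/2}.
\end{equation}
Thus $q_{j/n}(w/\rho)\le C\sqrt{n/j}/R$ for $j\ge j_0:=(2/\alpha)\log R$. For each of the
remaining $j$, the trivial bound $q_{j/n}\le1$ is worse by a factor of at most $R$. Since
$\prod_{j=1}^n(n/j)\le e^n$, Markov's inequality and \eqref{eq:order} show that for every
$z$,
\[\PP[\norm{Aw-z}_2\le4K\rho\sqrt n]\le e^{8K^2n}\prod_{j=1}^nq_{j/n}(w/\rho)
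\le R^{j_0}(C/R)^n.\]
On the other hand, as $r/\sqrt n\ge\delta$, Lemma~\ref{lem:net} shows that $W_r$ contains
a $3\rho$-net of size at most $(Cr/\sqrt n)^n=(C\sqrt\alpha R)^n$. By \eqref{eq:round},
the probability in \eqref{eq:scale} is at most
\[|U_r|\cdot(C\sqrt\alpha R)^n\cdot R^{j_0}(C/R)^n
\le(C\sqrt\alpha)^n\exp\big(2(\log D)^2/\alpha\big).\]
Choose $\alpha$ so that $C\sqrt\alpha\le e^{-2}$, and then take $D=e^{c\sqrt n}$ with
$c^2\le\alpha/2$. This gives \eqref{eq:scale}.
\end{proof}

\section{Averaging over the vector}\label{sec:average}

This section is used only for Theorem~\ref{thm:exp}. The restriction
$D\le e^{c\sqrt n}$ above came from the factor $R^{j_0}$, that is, from the rows with too
few fresh entries. Following \cite{CJMS25}, we remove it by comparing $A$ with a
bipartite matrix and averaging over part of the vector, an idea that descends from
\cite{Tik20}. Three steps are shorter than in \cite{CJMS25}. The negative correlation
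inequality is deduced directly from Gaussian concentration, the rank is controlled by
selecting rows greedily, and a first moment suffices in place of a second.

Let $m=\lfloor n/3\rfloor$ and $d=n-m\ge2m$. Let $H$ be a $d\times m$ matrix with
independent entries, each equal to $0$ with probability $1/2$ and to a copy of $\bar\xi$
otherwise. Their characteristic function is $1-\psi/2$.

\subsection{Negative correlation}
We use the Gaussian Poincar\'e and concentration inequalities
\cite[Theorems~3.20 and~5.6]{BLM13}: if $f$ is $1$-Lipschitz, then
$\operatorname{Var}f(g)\le1$ and $\PP[f(g)\le\E f(g)-t]\le e^{-t^2/2}$ for $t\ge0$. For
$f\ge0$, splitting according to whether $f(g)\le\E f(g)/2$ gives
\begin{equation}\label{eq:lip}
\E e^{-f(g)^2/2}\le2e^{-(\E f(g))^2/8}\le3e^{-\E[f(g)^2]/8}.
\end{equation}
The next lemma plays the role of \cite[Theorem~1.2]{CJMS25}.

\begin{lemma}\label{lem:negative}
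There is a constant $\kappa\in(0,1)$ with the following property. If $h$ is a row of $H$,
$x\in\R^m$, and $P$ is an orthogonal projection of rank $k\ge0$ on $\R^m$, then
\[\E\big[e^{-\ip{h,x}^2/2}\,\one\{\norm{Ph}_2^2\le\kappa k\}\big]
\le3e^{-\kappa k/2}q_\kappa(x).\]
\end{lemma}
\begin{proof}
For $b\in\R$ and $\sigma\in[0,1]$, we have
$\E\psi(b+\sigma\gamma)=\E[1-e^{-\sigma^2\bar\xi^2/2}\cos(b\bar\xi)]$. This is at least
$\psi(b)/2$, because $1-\lambda\cos\theta\ge(1-\cos\theta)/2$ for $\lambda\in[0,1]$. By
concavity in $\sigma^2$ and Lemma~\ref{lem:psi}(a), it is also at least
\[\E[1-e^{-\sigma^2\bar\xi^2/2}]\ge\sigma^2\E[1-e^{-\bar\xi^2/2}]
=\sigma^2\E\psi(\gamma)\ge c\sigma^2.\]
Now fix $a\in\R^m$ and let $f(g)=\Psi(a+Pg)^{1/2}$, which is $1$-Lipschitz by
Lemma~\ref{lem:psi}(a),(b). The coordinates of $Pg$ are Gaussian, with variances
$P_{ii}\le1$ that sum to $k$. Hence $\E[f(g)^2]\ge8\kappa(\Psi(a)+k)$ for a constant
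$\kappa\in(0,1)$. Applying \eqref{eq:fourier}, \eqref{eq:phi}, and then \eqref{eq:lip}
with $a=\gamma x$, we get
\[\E e^{-\ip{h,x}^2/2-\norm{Ph}_2^2/2}\le\E e^{-\Psi(\gamma x+Pg)/2}
\le3e^{-\kappa k}\,\E e^{-\kappa\Psi(\gamma x)}\le3e^{-\kappa k}q_\kappa(x).\]
To finish, bound the indicator by $e^{\kappa k/2-\norm{Ph}_2^2/2}$.
\end{proof}

\subsection{A determinant estimate}
We now apply Lemma~\ref{lem:negative} to one row of $H$ at a time.

\begin{lemma}\label{lem:determinant}
For $x\in\R^m$ and $1\le R\le e^{\kappa m/2}$,
\[\E\big[e^{-\norm{Hx}_2^2/2}\det(I+R^2H^TH/m)^{-1/2}\big]\le C^nq_\kappa(x)^dR^{-m}.\]
\end{lemma}
\begin{proof}
Go through the rows $h_1,\dots,h_d$ in order. Let $P_j$ be the projection onto the
orthogonal complement of the rows selected before time $j$, let $k_j$ be its rank, and
select $h_j$ if $\norm{P_jh_j}_2^2>\kappa k_j$. The rank starts at $m$ and drops by one
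with each selection. Fix $T\subseteq[d]$ with $|T|=m-k$, where $0\le k\le m$, and let
$\mathcal F_T$ be the event that $T$ is the set of selected indices.

Let $H_T$ consist of the rows in $T$. On $\mathcal F_T$, the Gram--Schmidt process gives
$\det(H_TH_T^T)\ge\kappa^{m-k}m!/k!\ge(\kappa/e)^mm^{m-k}$, and therefore
\[\det(I+R^2H^TH/m)\ge\det(I+R^2H_TH_T^T/m)\ge(\kappa/e)^mR^{2(m-k)}.\]
Also, on $\mathcal F_T$, each of the at least $m$ indices $j\notin T$ satisfies
$k_j\ge k$ and $\norm{P_jh_j}_2^2\le\kappa k_j$. Apply Lemma~\ref{lem:negative} to each
row conditionally on the earlier ones, with $P=P_j$ for $j\notin T$ and $P=0$ for
$j\in T$. This gives
\[\E\big[e^{-\norm{Hx}_2^2/2}\one_{\mathcal F_T}\big]
\le(3q_\kappa(x))^de^{-\kappa km/2}\le(3q_\kappa(x))^dR^{-k}.\]
So $\mathcal F_T$ contributes at most $(e/\kappa)^{m/2}(3q_\kappa(x))^dR^{-m}$ to the
expectation, and there are at most $2^d$ sets $T$.
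\end{proof}

\subsection{Comparison with a bipartite matrix}
Write vectors in $\R^n$ as $(x,y)\in\R^m\times\R^d$. We bound the probability that a given
$x$ can be completed to an approximate solution. The comparison in the proof is the one
used in \cite{CJMS25,CJMS24}, and goes back to \cite{KKS95}.

\begin{proposition}\label{prop:extend}
Let $x\in\R^m$, $z\in\R^n$, and $1\le R\le e^{\kappa m/2}$. Then
\[\PP\big[\cE_K\text{ and }\norm{A(x,y_0)-z}_2\le4K\sqrt n
\text{ for some }y_0\text{ with }\norm{y_0}_2\le2R\big]\le C^nq_\kappa(x)^dR^{d-m}.\]
\end{proposition}
\begin{proof}
Write $g=(g',g'')\in\R^m\times\R^d$. For $i\le m$ and $j\le d$, the coefficient of
$a_{i,m+j}$ in $\ip{g,A(x,y)}$ is $g_i'y_j+g_j''x_i$. Keeping only these entries,
\eqref{eq:fourier} and \eqref{eq:phi} give, for fixed $y$,
\begin{align*}
\E_Ae^{-\norm{A(x,y)-z}_2^2/2}
&\le\E_g\prod_{i,j}\big(1-\tfrac12\psi(g_i'y_j+g_j''x_i)\big)\\
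&=\E_H\E_ge^{\ii\ip{g',H^Ty}+\ii\ip{g'',Hx}}
=\E_He^{-\norm{Hx}_2^2/2-\norm{H^Ty}_2^2/2}.
\end{align*}
Now let $y$ be an independent centered Gaussian vector with covariance $(R^2/m)I$. By
\eqref{eq:det} and Lemma~\ref{lem:determinant},
\[\E_A\E_ye^{-\norm{A(x,y)-z}_2^2/2}\le C^nq_\kappa(x)^dR^{-m}.\]
On the event in the statement, $\norm{A(x,y)-z}_2\le5K\sqrt n$ whenever
$\norm{y-y_0}_2\le1$. This ball has volume at least $(2/\sqrt d)^d$, and on it the density
of $y$ is at least $(m/2\pi R^2)^{d/2}e^{-9m/2}$. So on this event the inner expectation
$\E_y$ is at least $C^{-n}R^{-d}$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Structure theorem at exponential scales}
We can now redo Step 3 without the loss.

\begin{theorem}\label{thm:structure-exp}
There are constants $\alpha,c\in(0,1)$ such that, with $D=e^{cn}$, we have
$\PP[\cE_{\alpha,D}(u)]\ge1-e^{-cn}$ for every $u\in\R^n$.
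\end{theorem}
\begin{proof}
We keep Steps 1 and 2 and the notation from the proof of Theorem~\ref{thm:structure}. It
remains to prove \eqref{eq:scale}, and we do so for $c\le\kappa\alpha/16$. In particular
$R\le e^{\kappa\alpha n/16}\le e^{\kappa m/2}$. As before, no constant $C$ depends on
$\alpha$.

Let $w\in W_r$, and let $S$ be a uniformly random $m$-element subset of $[n]$. We have
$e^{-\kappa\psi/2}\le1-\kappa\psi/4$ and $m\ge n/4$, so Lemma~\ref{lem:maclaurin} and
\eqref{eq:q} give
\[\E_Sq_\kappa(w_S/\rho)\le\E\Big(1-\frac{\kappa\Psi(\gamma w/\rho)}{4n}\Big)^m
\le q_{\kappa/8}(w/\rho)\le C_1/R\]
for a constant $C_1$ independent of $\alpha$. Hence, for some $S$, the vector $w_S$
belongs to
\[W'=\{x\in\R^m:\norm x_2\le2r,\ \Psi(x)\le\rho^2,\ q_\kappa(x/\rho)\le C_1/R\}.\]
By Lemma~\ref{lem:net}, $W'$ contains a $3\rho$-net of size at most $(C\sqrt\alpha R)^m$.

Suppose that $\cE_K$ holds and $w\in\cV_u\cap W_r$. Choose $S$ as above, and form $w'$ by
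replacing $w_S$ with a nearest net point $x$. By \eqref{eq:round}, there is $z\in U_r$
such that, after reordering the coordinates to put $S$ first, the event of
Proposition~\ref{prop:extend} holds for $x/\rho$ and $z/\rho$, with $y_0=w_{S^c}/\rho$.
For fixed $S,x,z$, this event has probability at most $C^nR^{-m}$. The probability in
\eqref{eq:scale} is therefore at most
\[2^n\cdot|U_r|\cdot(C\sqrt\alpha R)^m\cdot C^nR^{-m}\le C^n\alpha^{m/2},\]
which is at most $e^{-n}$ once $\alpha$ is a small enough constant.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}\label{sec:proof}

Take $\alpha$ and $D$ from Theorem~\ref{thm:structure} to prove Theorem~\ref{thm:main},
and from Theorem~\ref{thm:structure-exp} to prove Theorem~\ref{thm:exp}. In both cases
$2\sqrt n\le D\le e^n$.

We may assume that $\xi$ has a density, so that $A$ and its principal submatrices are
almost surely invertible. Indeed, the variables $(\xi+t\gamma)/\sqrt{1+t^2}$ have
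uniformly bounded sub-Gaussian norms. One applies the result to them with any
$\epsilon'>\epsilon$, and lets $t\downarrow0$ and then $\epsilon'\downarrow\epsilon$.

\subsection{A quadratic small-ball estimate}
The structure theorem is used twice in the next proof, once for a sparse random vector
and once for a Gaussian vector. The sparse decoupling is that of
\cite[Section~8]{Ver14}.

\begin{proposition}\label{prop:quadratic}
Let $G=A^{-1}/\norm{A^{-1}}_{\HS}$ and let $b$ be a real random variable. Let $X\in\R^n$
be independent of $(A,b)$, with coordinates that are independent copies of $\xi$. Then
for all $\eta\ge0$,
\[\PP[|\ip{GX,X}-b|\le\eta]\le C(\eta^{1/2}+D^{-c}).\]
\end{proposition}
\begin{proof}
Put $p=\alpha/4$. Suppose that $\cE_{\alpha,D}(u)$ holds, that $w$ is a multiple of $Gu$
with $\norm w_2\le D$, and that $J\subseteq[n]$ has $|J^c|\le2pn$. Then
\[\Psi(w_J)\ge\tfrac p2\min(\norm w_2^2,n).\]
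Indeed, if $\norm w_2\ge\sqrt n$, then $\Psi(w_J)\ge\alpha n-|J^c|\ge2pn$, and shorter
multiples are covered by Lemma~\ref{lem:psi}(c). Now let $(Z,J)$ be independent of $A$,
with $\E ZZ^T\preceq I$ and $\PP[|J^c|>2pn]\le e^{-pn/3}$. Take $u=Z$ and $w=tGZ$ for
$t\in\R$. Since $\PP[\norm{w}_2>D]\le t^2/D^2$ by Markov's inequality, the structure
theorem gives
\begin{equation}\label{eq:transfer}
\E e^{-p\Psi((tGZ)_J)}\le\E e^{-\norm{ptGZ}_2^2/2}+t^2/D^2+Ce^{-cn}.
\end{equation}

Let $F(\theta)=\E_Xe^{\ii\theta\ip{GX,X}}$. Given $J$, obtain $X'$ from $X$ by resampling
the coordinates outside $J$, and put $Y=X-X'$. The difference $\ip{GX,X}-\ip{GX',X'}$
equals $2\sum_{j\in J}(GY)_jX_j$ plus terms that do not involve $X_J$. By the
Cauchy--Schwarz inequality in $X_J$ and \eqref{eq:phi},
\[|F(\theta)|^2\le\E_{X,X'}e^{\ii\theta(\ip{GX,X}-\ip{GX',X'})}
\le\E_Ye^{-\Psi((2\theta GY)_J)/2}.\]
Choose $J$ by omitting each index independently with probability $p$. Then
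$\PP[|J^c|>2pn]\le e^{-pn/3}$ by the Chernoff bound. The coordinates of $Y$ are now
independent and centered, with variance $2p\le1$ and characteristic function
$1-p\psi\le e^{-p\psi}$. With $\Delta=4\theta^2/D^2+Ce^{-cn}$, we obtain
\begin{align*}
\E_A|F(\theta)|^2
&\le\E e^{-\norm{2p\theta GY}_2^2/2}+\Delta
&&\text{by \eqref{eq:transfer} with }Z=Y\\
&\le\E e^{-p\Psi(2p\theta Gg)}+\Delta
&&\text{by \eqref{eq:fourier} and }G=G^T\\
&\le\E e^{-\norm{2p^2\theta Gg}_2^2/2}+2\Delta
&&\text{by \eqref{eq:transfer} with }Z=g,\ J=[n]\\
&\le(2p^2|\theta|)^{-1}+2\Delta
&&\text{by \eqref{eq:det} and }\norm G_{\HS}=1.
\end{align*}
Finally, apply \eqref{eq:fourier} conditionally on $(A,b)$. Since
$\E|\gamma|^{-1/2}<\infty$, for $\eta>0$ we get
\[\PP[|\ip{GX,X}-b|\le\eta]\le e^{1/2}\,\E_\gamma\E_A|F(\gamma/\eta)|
\le C\Big(\eta^{1/2}+\frac1{\eta D}+e^{-cn}\Big).\]
This proves the claim for $\eta\ge D^{-2/3}$, and smaller $\eta$ follow by monotonicity.
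\end{proof}

\subsection{Completing the proof}
It remains to run the reduction of \cite{RV08,Ver14} to a single column of $A^{-1}$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exp}]
We may assume that $0<\epsilon\le1$. Suppose that $s_n(A)\le\epsilon/\sqrt n$ and that
$\cE_{\alpha,D}(0)$ holds. Take an eigenvector $w$ with $\norm w_2=\sqrt n$ and eigenvalue
$\lambda$, where $|\lambda|\le\epsilon/\sqrt n$. Then $w\in\cV_0$, so
$\sum_i\min(1,w_i^2)\ge\Psi(w)>\alpha n$. Hence $w_i^2\ge\alpha/2$ for at least
$\alpha n/2$ indices $i$. For each of them, with $e_i$ the $i$th coordinate vector,
\[\norm{A^{-1}e_i}_2\ge\frac{|\ip{A^{-1}e_i,w}|}{\sqrt n}
=\frac{|w_i|}{|\lambda|\sqrt n}\ge\frac{\sqrt{\alpha/2}}{\epsilon}.\]
By Markov's inequality and the symmetry among the indices,
\begin{equation}\label{eq:column}
\PP[s_n(A)\le\epsilon/\sqrt n]
\le\frac2\alpha\,\PP\big[\norm{A^{-1}e_1}_2\ge\sqrt{\alpha/2}/\epsilon\big]+e^{-cn}.
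\end{equation}

Write $A=\left(\begin{smallmatrix}a&X^T\\X&B\end{smallmatrix}\right)$, so that $a,X,B$ are
independent. Put $N=\norm{B^{-1}}_{\HS}$ and $G=B^{-1}/N$. Since $A$ maps $(1,-B^{-1}X)$
to $(a-\ip{B^{-1}X,X})e_1$, we have
\[\norm{A^{-1}e_1}_2=\frac{V^{1/2}}{|\ip{GX,X}-a/N|},
\qquad\text{where }V=N^{-2}+\norm{GX}_2^2.\]
From $n-1=\operatorname{tr}(BB^{-1})\le N\norm B_{\HS}$ we get $\E N^{-2}\le1$. Also
$\E\norm{GX}_2^2=1$, so $\PP[V>\epsilon^{-2/5}]\le2\epsilon^{2/5}$. When
$V\le\epsilon^{-2/5}$, the event on the right of \eqref{eq:column} forces
$|\ip{GX,X}-a/N|\le C\epsilon^{4/5}$. Proposition~\ref{prop:quadratic}, applied to $B$,
now gives
\[\PP[s_n(A)\le\epsilon/\sqrt n]\le C\epsilon^{2/5}+CD^{-c}.\]
For large $n$, the last term is at most $2e^{-c\sqrt n}$ or $2e^{-cn}$ after decreasing
$c$, according to the choice of $D$.
\end{proof}

\end{document}
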